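# Spatial persistence from finite initial conditions and exact survival probability for Gaussian interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-initial-conditions (FIC) spatial persistence exponent of steady-state Gaussian interfaces. For roughness exponent $0<\alpha<1$, the FIC and steady-state (SS) persistence probabilities are both of order $(\delta x/x)^{1-\alpha}$. Their ratio is $1+O((x/L)^{2\alpha})$, uniformly in the sampling distance $\delta x$ and the system size $L$. For the Edwards–Wilkinson (EW) equation with power-law correlated noise this gives $\theta_{FIC}=\theta_{SS}=d/2-\rho$, which corrects the published formula. For general $\alpha>0$, we prove that the accepted relation $\theta_{FIC}=\theta(n)$, with $n=\alpha+1/2$, holds if and only if $n$ is an integer. For (1+1)-dimensional EW and Kardar–Parisi–Zhang (KPZ) interfaces with white noise, we obtain the spatial survival probability exactly in terms of Airy functions. With colored noise, we find its behavior at both ends of the range of $x/L$.

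## I. INTRODUCTION

Persistence probabilities describe how long a random process stays on one side of a reference level [1]. For an interface in its steady state, the question can be asked in space. The spatial persistence probability is the probability that the height does not return to its value at $x_0$ within a distance $x$.

Majumdar and Bray [2] distinguished two ways of choosing $x_0$. A uniform choice gives the SS exponent, $\theta_{SS}=1-\alpha$ for $0<\alpha<1$. Restricting $x_0$ to points where the height and its derivatives are finite gives the FIC exponent. They mapped the profile to the process $d^nX/dx^n=$ white noise, started from rest, with $n=\alpha+1/2$. From this they concluded that

$$\theta_{FIC}=\theta(n),\tag{1}$$

where $\theta(n)$ is the persistence exponent of that process, also called the Riemann–Liouville process.

Constantin, Das Sarma and Dasgupta [3] applied the mapping to the EW equation with correlated noise. They obtained $\theta_{SS}=d/2-\rho$ and $\theta_{FIC}=\theta((3-d)/2+\rho)$, proposed finite-size scaling forms, and interpreted their simulations as evidence that the two exponents differ. They also introduced the spatial survival probability, for which the reference level is the average height, and left its form unexplained. For white noise, Majumdar and Dasgupta [4] gave a formally exact path integral for it, but reached a closed form only through an approximation. The related statistics of zeros were studied in Ref. [5].

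Much is known rigorously on the infinite line. Molchan [6] proved that fractional Brownian motion (fBM) has persistence exponent $1-\alpha$. Sharp asymptotics were obtained by Mönch [7] for $\alpha<1/2$ and by Hashorva and Novikov [8] for all $\alpha$. The exponents $1-\alpha$ and $\theta(n)$ were shown to differ for $3/4<\alpha<1$ [9] and for small $\alpha$ [10]. Molchan [11] computed the spectra of fractionally integrated fBMs and bounded their exponents. These works do not address the FIC ensemble.

In this paper we evaluate that ensemble directly and show that Eq. (1) is false for every noninteger $n$. This includes every colored-noise model of Ref. [3]. We identify the correct exponent and control finite-size corrections when $\alpha<1$. We also solve the white-noise survival problem.

Section II defines the models and states the results. Section III develops the tools, Sec. IV contains the proofs, and Sec. V summarizes.

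## II. GAUSSIAN INTERFACES AND THEIR FIRST-PASSAGE PROPERTIES

Consider

$$\partial_t h=-(-\nabla^2)^{z/2}h+\eta$$

on a $d$-dimensional torus of side $L$. The Gaussian noise is white in time and has spatial spectrum $|q|^{-2\rho}$. We assume $\alpha=(z-d)/2+\rho>0$. The EW equation has $z=2$.

Measure heights from their spatial average. Along a coordinate axis, the steady state is then $L^\alpha h(x/L)$, where $h$ now denotes a centered stationary Gaussian process on the unit circle with covariance $\sum_k s_ke^{2\pi iky}$. Put

$$X(y)=h(y)-h(0),\qquad V(y)=\mathbb E X(y)^2=4\sum_k s_k\sin^2\pi ky .$$

We use only two properties.

* **(A1)** $s_k>0$ for $k\ne0$, and $|k|^{1+2\alpha}s_k$ has a finite positive limit.
* **(A2)** $V$ is nondecreasing on $[0,1/2]$.

Here $s_k\propto\sum_{k_\perp}(k^2+|k_\perp|^2)^{-\alpha-d/2}$, with the zero vector omitted, so (A1) is the convergence of a Riemann sum. For (A2), write

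$$V(y)\propto\int_0^\infty t^{\alpha+d/2-1}\,\Theta_t(0)^{d-1}[\Theta_t(0)-\Theta_t(y)]\,dt,$$

where the periodic heat kernel $\Theta_t(y)=\sum_ke^{-tk^2}\cos2\pi ky$ decreases on $[0,1/2]$.

The (1+1)-dimensional noise of Ref. [3] has covariance $g(y)=|y|^{2\rho-1}$ for $|y|\le1/2$, with $0<\rho<1/2$. It also satisfies both conditions. Indeed, $s_k\propto\hat g_k/k^2$, and

$$\hat g_k=\frac1{\pi k}\int_0^{1/2}(-g')\sin(2\pi ky)\,dy$$

is positive and asymptotic to $c|k|^{-2\rho}$. Moreover $V''\propto g-\int g$. Hence $V'$ is concave on $[0,1/2]$ and vanishes at both ends, so it is nonnegative there.

Let $\delta=\delta x/L$, $u=x/L=N\delta$ and $X_j=X(j\delta)$. We define three probabilities.

* $P_{SS}$ is the probability that $X_1,\dots,X_N$ all have the same sign.
* $P_{FIC}$ is the same probability conditioned on the initial height $H=bL^\alpha$ and, if $\alpha>1$, on the $m=\lceil\alpha\rceil-1$ derivatives that exist at that point.
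* $S(u)$ is the SS survival probability, that is, the probability that $h$ has no zero in $[0,u]$.

We write $f\asymp g$ when $f/g$ lies between two positive constants. Constants may depend on $(s_k)$ and on parameters declared fixed, but never on $\delta$ or $u$.

**Theorem 1.** *Let $0<\alpha<1$, assume (A1) and (A2), and fix $B$. Uniformly for $\delta x\le x\le L/2$ and $|b|\le B$,*

$$P_{SS}\asymp P_{FIC}\asymp\Big(\frac{\delta x}{x}\Big)^{1-\alpha},\qquad \Big|\frac{P_{FIC}}{P_{SS}}-1\Big|\le C\Big(\frac xL\Big)^{2\alpha}.\tag{2}$$

*Fix also $r$, with $(r+1)\delta\le1/4$. The first estimate remains true if one further prescribes $X(-\delta),\dots,X(-r\delta)$ to have values in $[-B\delta^\alpha,B\delta^\alpha]$.*

By uniformity, Eq. (2) also covers the band of initial heights used in Ref. [3]. The last statement covers the reading of "finite derivatives" as finite differences.

For a centered stationary Gaussian process $U$ with nonnegative correlations, let

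$$\theta[U]=-\lim_{T\to\infty}T^{-1}\ln\mathbb P(U>0\text{ on }[0,T]).$$

The limit exists by Slepian's inequality and subadditivity. With $W$ a Brownian motion, set

$$R(\tau)=e^{-\alpha\tau}\int_0^{e^\tau}(e^\tau-t)^{\alpha-1/2}\,dW(t).$$

Then $\theta(n)=\theta[R]$, and this number is finite and positive [9, 11]. For noninteger $\alpha$, let $Y$ be the $m$-fold integral from $0$ of fBM with Hurst index $\gamma=\alpha-m$. Put $U(\tau)=e^{-\alpha\tau}Y(e^\tau)$ and $\vartheta(\alpha)=\theta[U]$.

**Theorem 2.** *Let $\alpha>0$ and assume (A1). Fix $\delta x$ and the initial height and derivatives, in unscaled units. Then $\lim_{L\to\infty}P_{FIC}=N^{-\theta_{FIC}+o(1)}$ as $N\to\infty$. Here $\theta_{FIC}=\vartheta(\alpha)$ for noninteger $\alpha$, and $\theta_{FIC}=0$ for integer $\alpha$. Moreover,*

$$\theta_{FIC}\le\theta(n),\quad\text{with equality if and only if $n$ is an integer.}$$

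For white noise in (1+1) dimensions, the EW and KPZ steady states are both a Brownian bridge minus its mean [4]. We normalize $V(y)=y(1-y)$. Let $\mathcal A$ be the area under the normalized Brownian excursion, and let $p_t$ be the centered normal density of variance $t$. Define

$$\nu(v,b)=\frac{\mathbb E\,p_{(1-v)^3/12}\big(b+v^{3/2}\mathcal A\big)}{\sqrt{2\pi v^3(1-v)}}.\tag{3}$$

Let $-a_1>-a_2>\cdots$ be the zeros of the Airy function, and put $\kappa_k=2^{2/3}a_k$.

**Theorem 3.** *For this interface and $0<u<1$,*

$$S(u)=\int_u^1(v-u)\,\nu(v,0)\,dv,\qquad \nu(v,0)=\frac{12\,v}{(1-v)^{9/2}}\sum_{k\ge1}\kappa_k\,\mathrm{Ai}\Big(\frac{\kappa_kv}{1-v}\Big).\tag{4}$$

*As $\delta=u/N\to0$,*

$$P_{SS}\sim2\sqrt{\frac{\delta(1-u)}{\pi u}},\qquad P_{FIC}\sim\sqrt{\frac{\pi\delta}{12}}\;e^{6b^2}\int_u^1[\nu(v,b)+\nu(v,-b)]\,dv.\tag{5}$$

*In particular, $P_{FIC}\sim-\sqrt{\pi\delta/3}\,S'(u)$ at $b=0$.*

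**Theorem 4.** *Let $0<\alpha<1$, and assume (A1) and $s_0=0$, as holds for $d=1$. Then*

$$1-S(u)\asymp u^\alpha\quad(0<u\le\tfrac12),\qquad -\ln S(u)\asymp(1-u)^{-\frac{2+2\alpha}{1+2\alpha}}\quad(\tfrac12\le u<1).$$

## III. ANALYTICAL METHODS

We use the standard inequalities of Slepian, Dudley, Borell and Prékopa [12]. We also use two further results.

*Cameron–Martin formula.* Let $\zeta$ and a process $Z$ be centered and jointly Gaussian, and put $\phi=\mathrm{Cov}(\zeta,Z(\cdot))$. Then

$$\mathbb P(Z+\phi\in E)=\mathbb E\big[\mathbf 1_E(Z)\,e^{\zeta-\mathrm{Var}\,\zeta/2}\big].\tag{6}$$

*Hargé's inequality* [13]. Let $Z$ be a centered Gaussian vector, $K$ a convex set of positive probability, and $F$ a convex function. Then

$$\mathbb E\big[F(Z-\mathbb E[Z|K])\,\big|\,K\big]\le\mathbb EF(Z).\tag{7}$$

In particular, conditioning on $K$ does not increase variances.

For the rest of this section, $0<\alpha<1$. To a real periodic function $\phi$ with $\sum_{k\neq0}|\hat\phi_k|^2/s_k<\infty$ corresponds a Gaussian variable $\zeta_\phi$ with $\mathrm{Cov}(\zeta_\phi,h(y))=\phi(y)-\int\phi$. For any $0<\ell\le1$, (A1) gives

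$$\mathrm{Var}\,\zeta_\phi=\sum_{k\ne0}\frac{|\hat\phi_k|^2}{s_k}\le C\big(\ell^{-1-2\alpha}\|\phi\|_2^2+\ell^{3-2\alpha}\|\phi''\|_2^2\big).\tag{8}$$

Thus a smooth bump of height $A$ and width $\ell$ has $\mathrm{Var}\,\zeta_\phi\le CA^2\ell^{-2\alpha}$.

By (A1), $V(y)\asymp y^{2\alpha}$ on $[0,1/2]$. Dudley's bound then gives $\mathbb E\max_{[0,\ell]}|X|\le C\ell^\alpha$. Fix $\beta$ with $\max(0,2\alpha-1)<\beta<\alpha$. For $y\ge0$,

$$|V(y+\delta)-V(y)|\le C\sum_{k\ge1}k^{-1-2\alpha}\min(1,k\delta)\,[k(2y+\delta)]^\beta\le C\delta^{2\alpha}(1+y/\delta)^\beta.\tag{9}$$

By (A2), for $0<y\le y'\le1/2$,

$$\mathrm{Cov}(X(y),X(y'))=\tfrac12[V(y)+V(y')-V(y'-y)]\ge\tfrac12V(y).\tag{10}$$

Now let $u\le1/2$ and $K=K_N=\{X_1>0,\dots,X_N>0\}$. Define

$$\mu_j=-\frac{\partial}{\partial t_j}\ln\mathbb P(X_1>t_1,\dots,X_N>t_N)\Big|_{t=0}\ge0 .$$

This is the force that a hard wall at the initial height exerts on site $j$. Differentiating Eq. (6) gives, for any centered $\zeta$ jointly Gaussian with $X$,

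$$\mathbb E[\zeta|K]=\sum_j\mathrm{Cov}(\zeta,X_j)\,\mu_j.\tag{11}$$

The following lemma is a counterpart on the ring of Lemma 2.2 of Ref. [8], which also combines Eq. (7) with log-concavity. Equation (10) allows a short proof.

**Lemma.** *For $I=\{j\le N:2^i\le j<2^{i+1}\}$, one has $\sum_{j\in I}\mu_j\le C(2^i\delta)^{-\alpha}$.*

*Proof.* Put $\sigma=(2^i\delta)^\alpha$ and $\mu=\sum_{j\in I}\mu_j$. Equations (10) and (11) give $\mathbb E[X_j|K]\ge c_0\sigma^2\mu$ for $j\in I$. By Eq. (7) and Dudley's bound,

$$\mathbb E\Big[\max_{j\in I}\big|X_j-\mathbb E[X_j|K]\big|\;\Big|\;K\Big]\le C_0\sigma .$$

If $c_0\sigma\mu\le2C_0+1$, we are done. Otherwise Markov's inequality gives $\mathbb P(\min_IX_j>\sigma\,|\,K)\ge1/2$. The function $t\mapsto\ln\mathbb P(\min_IX_j>t\,|\,K)$ is concave on $[0,\infty)$ by Prékopa's theorem. At $t=0$ it has value $0$ and slope $-\mu$. Hence $\sigma\mu\le\ln2$. ∎

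Summing over dyadic blocks yields

$$\sum_jj^\beta\mu_j\le C\delta^{-\alpha},\qquad\sum_jV(j\delta)\,\mu_j\le Cu^\alpha.\tag{12}$$

Since $\mathrm{Cov}(h(0),X(y))=-V(y)/2$, Eqs. (9), (11) and (12) imply

$$|\mathbb E[h(0)|K]|\le Cu^\alpha,\qquad|\mathbb E[X(i\delta)|K]|\le C\delta^\alpha\quad(-r\le i\le1).\tag{13}$$

## IV. RESULTS AND DISCUSSION

### A. Persistence with colored noise: proof of Theorem 1

*The SS probability.* We have $P_{SS}=2\mathbb P(K)$. Following Ref. [14], we relate it to the expected maximum. Put

$$D_N=\mathbb E\big(\min_{1\le j\le N}X_j\big)_+,\qquad M_N=\mathbb E\max_{0\le j\le N}X_j .$$

Stationarity and symmetry give $M_N-M_{N-1}=D_N$, and $D_N$ is nonincreasing. Also $M_N\asymp(N\delta)^\alpha$, by Dudley's bound and $M_N\ge\mathbb E(X_N)_+$. Therefore $D_N\le M_N/N\le C\delta^\alpha N^{\alpha-1}$. For a sufficiently large fixed integer $A$ and $u\le1/(2A)$,

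$$D_N\ge\frac{M_{AN}-M_N}{AN}\ge c\,\delta^\alpha N^{\alpha-1}.$$

Next we show $D_N\asymp\delta^\alpha\,\mathbb P(K)$. Equation (13) gives $D_N\le\mathbb P(K)\,\mathbb E[X_1|K]\le C\delta^\alpha\mathbb P(K)$. For the converse, take a bump $\phi$ supported in $[-\delta,\delta]$ with $\phi(0)=-1$. Then $\mathrm{Cov}(\zeta_\phi,X_j)=1$ for every $j$, and $\mathrm{Var}\,\zeta_\phi\le C\delta^{-2\alpha}$. By Eqs. (6), (11), (12) and Jensen's inequality,

$$\mathbb P(\min_jX_j>t)\ge\mathbb P(K)\exp(-Ct\delta^{-\alpha}-Ct^2\delta^{-2\alpha}).$$

Integrating over $t\ge0$ gives $D_N\ge c\,\delta^\alpha\mathbb P(K)$.

This proves $\mathbb P(K)\asymp N^{\alpha-1}$, except for the lower bound when $u>1/(2A)$. In that case, if $N<A$, Slepian's inequality gives $\mathbb P(K)\ge2^{-A}$. If $N\ge A$, it gives

$$\mathbb P(K_N)\ge\mathbb P(K_{\lfloor N/A\rfloor})\;\mathbb P\big(X>0\text{ on }[1/(4A^2),1/2]\big).$$

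The last factor is a positive constant by Eq. (6).

*Conditioning.* Let

$$\Xi=\big(h(0),\ \delta^{-\alpha}X(-\delta),\ \dots,\ \delta^{-\alpha}X(-r\delta)\big),$$

allowing $r=0$. Write $\Xi=\Xi_1+\Xi_2$, where $\Xi_1=\mathbb E[\Xi|X_1,\dots,X_N]$ and $\Xi_2$ is independent of the $X_j$. All covariances involved are bounded above. We claim that $\mathrm{Cov}\,\Xi_2\ge cI$.

Choose a smooth $\phi_0$ of mean zero that equals $1$ on $[-1/4,1/2]$. For $1\le i\le r$, let $\phi_i$ be a bump of height $\delta^\alpha$ centered at $-i\delta$ and supported within distance $\delta$ of it. The variables $\zeta_{\phi_i}$ have bounded variances and are uncorrelated with every $X_j$. Their covariance matrix with $\Xi$ is triangular, with unit diagonal and bounded entries. The claim follows from the Cauchy–Schwarz inequality.

Equations (7) and (13) give $\mathbb E[|\Xi_1|^2\,|\,K]\le C$. With $f$ denoting densities, Bayes' formula reads

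$$\frac{\mathbb P(K\,|\,\Xi=\xi)}{\mathbb P(K)}=\frac{\mathbb E[f_{\Xi_2}(\xi-\Xi_1)\,|\,K]}{f_\Xi(\xi)}.\tag{14}$$

For bounded $\xi$, the right side is bounded above. It is bounded below by Jensen's inequality. Adding the contributions of the two signs proves $P_{FIC}\asymp P_{SS}$, including the last statement of the theorem.

*The ratio.* It remains to treat $r=0$ and $u\le1/8$. We first show that $\mathrm{Var}\,\Xi_1\le Cu^{2\alpha}$. If $\phi(y)-\phi(0)=-V(y)/2$ on $[0,u]$, then $\Xi_1$ is also the projection of $\zeta_\phi$ onto the span of the $X_j$. Hence $\mathrm{Var}\,\Xi_1\le\mathrm{Var}\,\zeta_\phi$. For $|y|\le1/2$, take

$$\phi(y)=\sum_{|k|>1/u}s_k\cos2\pi ky+\chi(y/u)\sum_{|k|\le1/u}s_k(\cos2\pi ky-1),$$

where $\chi$ is smooth, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

The first term contributes $\sum_{|k|>1/u}s_k\le Cu^{2\alpha}$ to the variance. The second sum vanishes at $0$ together with its derivative, and its second derivative is $O(u^{2\alpha-2})$. Equation (8) with $\ell=u$ therefore bounds its contribution by $Cu^{2\alpha}$ as well. Together with Eqs. (7) and (13), this gives

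$$\mathbb E[\Xi_1^2\,|\,K]\le Cu^{2\alpha}.$$

Put $v_0=\mathrm{Var}\,h(0)$ and $v_2=\mathrm{Var}\,\Xi_2=v_0-O(u^{2\alpha})$. Averaging Eq. (14) over $\xi=\pm b$ gives

$$\frac{P_{FIC}}{P_{SS}}=\frac{p_{v_2}(b)}{p_{v_0}(b)}\;\mathbb E\Big[e^{-\Xi_1^2/2v_2}\cosh\frac{b\,\Xi_1}{v_2}\;\Big|\;K\Big].$$

The prefactor is $1+O(u^{2\alpha})$. The function of $\Xi_1$ inside the expectation is even, equals $1$ at the origin, and has bounded second derivative. This proves Eq. (2). ∎

For the two models simulated in Ref. [3], both exponents equal $0.4$ at $\rho=0.1$ and $0.3$ at $\rho=0.2$. The FIC fits reported there, $0.38$ and $0.31$, are close to these values. They lie below the reported SS fits, whereas Eq. (1), combined with Theorem 2, would require $\theta_{FIC}>\theta_{SS}$.

### B. Arbitrary roughness: proof of Theorem 2

*The infinite-size limit.* By scaling we may take $\delta x=1$. Let $Y_L(x)$ be $L^\alpha h(x/L)$ minus its Taylor polynomial of degree $m$ at $0$. Put $e_m(t)=e^{it}-\sum_{j\le m}(it)^j/j!$. Then

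$$\mathbb E\,Y_L(x)Y_L(x')=L^{2\alpha}\sum_ks_k\,e_m(2\pi kx/L)\,\overline{e_m(2\pi kx'/L)},$$

and $|e_m(t)|\le C|t|^\lambda$ for every $\lambda\in[m,m+1]$. For noninteger $\alpha$, this Riemann sum converges to a multiple of

$$\int_{\mathbb R}e_m(qx)\,\overline{e_m(qx')}\,|q|^{-1-2\alpha}\,dq.\tag{15}$$

This is the covariance of $Y$, up to normalization.

The vector $(h(0),\dots,h^{(m)}(0))$ has a fixed nonsingular covariance matrix, and its prescribed values tend to zero as $L\to\infty$. Choose $\lambda$ slightly above $\alpha$, so that $m+\lambda<2\alpha$. Then, for $j\le m$ and fixed $x$,

$$|\mathrm{Cov}(h^{(j)}(0),Y_L(x))|\le CL^{\alpha-\lambda}\sum_ks_k|k|^{j+\lambda}\longrightarrow0 .$$

Thus the conditioning has no effect on the limit of $Y_L$, and

$$\lim_{L\to\infty}P_{FIC}=\sum_\pm\mathbb P\big(Y(k)\pm Q(k)>0,\ 1\le k\le N\big).\tag{16}$$

Here $Q$ is the polynomial of degree at most $m$, with $Q(0)=0$, fixed by the initial derivatives.

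For integer $\alpha$, the covariance of $Y_L$ is asymptotic to $c(xx')^\alpha\ln L$. The cross-covariances stay bounded, as one sees by taking $\lambda=\alpha$. The conditioned profile divided by $\sqrt{\ln L}$ therefore converges to a Gaussian multiple of $x^\alpha$. So $P_{FIC}\to1$ and $\theta_{FIC}=0<\theta(n)$. From now on $\alpha$ is not an integer.

*Spectra.* Normalize $U$ and $R$ to unit variance, with correlations $C_U,C_R$ and spectral densities $f_U,f_R$. Apply the Mellin transform $\int_0^\infty e_m(\pm t)t^{s-1}dt=\Gamma(s)e^{\pm i\pi s/2}$, at $s=-\alpha+i\omega$, to Eq. (15). This gives $f_U\propto|\Gamma(-\alpha+i\omega)|^2\cosh\pi\omega$. The beta integral gives $f_R$. By the reflection formula,

$$f_R\propto\Big|\frac{\Gamma(\frac12+i\omega)}{\Gamma(1+\alpha+i\omega)}\Big|^2,\qquad f_U\propto f_R\,(1+G),\qquad G(\omega)=\frac{\cos^2\pi\gamma}{\cosh^2\pi\omega-\cos^2\pi\gamma}.\tag{17}$$

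These spectra, and the product formula used below, appear in Ref. [11].

If $n$ is an integer, then $\gamma=1/2$ and $G=0$, so $\vartheta(\alpha)=\theta(n)$. Otherwise $G$ is the Fourier transform of the even, positive, integrable function

$$\psi(s)=\frac{\cot\pi\gamma}{2\pi}\,\frac{\sinh[(\frac12-\gamma)s]}{\sinh(s/2)}\asymp e^{-\kappa|s|},\qquad\kappa=\min(\gamma,1-\gamma)<\tfrac12 .$$

Consequently,

$$C_U=\frac{C_R+\psi*C_R}{1+\int\psi\,C_R}.\tag{18}$$

*Strict inequality.* For $\gamma\ne1/2$, we show that there is $\lambda<1$ such that

$$C_U(\tau)\ge C_R(\lambda\tau)\quad\text{for all }\tau\ge0.\tag{19}$$

Slepian's inequality then gives $\vartheta(\alpha)\le\lambda\,\theta(n)<\theta(n)$. Comparison after a change of time scale is a familiar device [11, 15]. The difficulty is to establish it for every $\alpha$.

The key fact is that $C_R$ is a mixture of Gaussian functions. We have

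$$\frac{f_R(\omega)}{f_R(0)}=\prod_{k\ge0}\frac{1+\omega^2/(k+1+\alpha)^2}{1+\omega^2/(k+\frac12)^2}.$$

The $k$th factor equals $\mathbb Ee^{-\omega^2T_k}$, where $T_k=0$ with probability $(k+\frac12)^2/(k+1+\alpha)^2$ and is otherwise exponential with mean $(k+\frac12)^{-2}$. For independent $T_k$, the sum $\sum T_k$ is almost surely finite and positive. Fourier inversion therefore gives $C_R(\tau)=\mathbb Ee^{-\Lambda\tau^2}$ for a random variable $\Lambda>0$. In particular, $C_R$ is positive and decreasing on $[0,\infty)$.

For $\tau,s\ne0$, it follows that

$$\tfrac12[C_R(\tau+s)+C_R(\tau-s)]=\mathbb E\big[e^{-\Lambda\tau^2}e^{-\Lambda s^2}\cosh(2\Lambda\tau s)\big]>C_R(\tau)\,C_R(s),$$

because two decreasing functions of $\Lambda$ are nonnegatively correlated. Integrating against $\psi(s)$ and using Eq. (18), we obtain

$$C_U(\tau)>C_R(\tau)\qquad(\tau>0).\tag{20}$$

Consider next $\tau\to0$. Since $f_R\sim c|\omega|^{-1-2\alpha}$, we have $1-C_R(\tau)\sim c'\tau^{2\min(\alpha,1)}$. The ratio $(1-C_U)/(1-C_R)$ tends to

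$$\frac1{\int f_R(1+G)}\quad(\alpha<1),\qquad\frac{\int\omega^2f_R(1+G)}{\int\omega^2f_R\;\int f_R(1+G)}\quad(\alpha>1).$$

Both limits are less than $1$. For the second, this holds because $G$ strictly decreases in $|\omega|$. Hence Eq. (19) holds on some interval $[0,\tau_0]$ for all $\lambda$ close enough to $1$.

At large $\tau$, Eq. (18) gives $C_U(\tau)\ge ce^{-\kappa\tau}$. The definition of $R$ gives $C_R(\tau)\le Ce^{-\tau/2}$. Since $\kappa<1/2$, Eq. (19) holds on some $[\tau_1,\infty)$ for all $\lambda$ close enough to $1$. On $[\tau_0,\tau_1]$ it follows from Eq. (20) and uniform continuity. This proves Eq. (19).

*The exponent of Eq. (16).* The correlation $C_U$ is positive and integrable. For $T\ge2$, a suitable multiple $\zeta$ of $\epsilon\int_0^TU$ has covariance at least $\epsilon$ with each $U(\tau)$, $0\le\tau\le T$, and variance at most $C\epsilon^2T$. As in Ref. [9], Eq. (6) and Hölder's inequality with exponent $1+\epsilon$ give

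$$\mathbb P(U>\pm\epsilon\text{ on }[0,T])=\exp\{-[\vartheta(\alpha)+O(\epsilon)+o(1)]\,T\}.\tag{21}$$

Choose $k_0$ so that $|Q(k)|\le\epsilon\sqrt{\mathrm{Var}\,Y(k)}$ for $k\ge k_0$. This is possible because $m<\alpha$. By Slepian's inequality, each term in Eq. (16) is at least

$$c_\epsilon\,\mathbb P(U>\epsilon\text{ on }[0,\ln N]).$$

For the upper bound, keep only the constraints with $k\ge N^\epsilon$. The points $\ln k$ then have spacing at most $N^{-\epsilon}$. By Borell's inequality and a union bound, the probability that $U$ oscillates by more than $\epsilon$ within some cell decays faster than any power of $N$. Apart from this error, each term is at most

$$\mathbb P\big(U>-2\epsilon\text{ on }[0,(1-\epsilon)\ln N]\big).$$

Applying Eq. (21) and letting $\epsilon\to0$ completes the proof. ∎

The failure of Eq. (1) has a simple origin. For noninteger $n$, the profile is a fractional integral of noise coming from the whole half-line behind $x_0$. Starting from rest removes all of that noise, whereas fixing finitely many initial data does not. For integer $n$ the two operations coincide.

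### C. White noise: proof of Theorem 3

*Survival.* Let $\mathcal B$ be a standard Brownian bridge, and give the starting height $y$ Lebesgue measure. The loop $y+\mathcal B$ can be written as $a+h$, where its area $a$ has Lebesgue measure and is independent of $h$. On the set of loops that are positive on $[0,u]$, the area thus has density $\mathbb P(h>b\text{ on }[0,u])$ at $a=-b$. We compute this density in a second way for $b>0$, where every such loop has a zero.

Let the nearest zeros be at distance $t$ ahead of the origin and $s$ behind it. Let $f_y(t)=y(2\pi t^3)^{-1/2}e^{-y^2/2t}$ be the first-passage density. With $v=s+t$, the Markov property gives these zeros the weight

$$\frac{p_{1-v}(0)}{p_1(0)}\int_0^\infty f_y(s)f_y(t)\,dy\;ds\,dt=\frac{ds\,dt}{2\sqrt{2\pi v^3(1-v)}}.$$

Given $s$ and $t$, the loop consists of a Brownian excursion of length $v$ and an independent bridge of length $1-v$ [16]. Their areas are $v^{3/2}\mathcal A$ and a centered normal variable of variance $(1-v)^3/12$. At fixed $v$, the condition $t>u$ contributes a factor $v-u$. Hence, for almost every $b>0$,

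$$\mathbb P(h>b\text{ on }[0,u])=\frac12\int_u^1(v-u)\,\nu(v,b)\,dv .$$

Both sides increase as $b\downarrow0$. Monotone convergence and symmetry give the first formula in Eq. (4).

To evaluate the integrand, write Eq. (3) as

$$\nu(v,0)=\frac{\sqrt3}{\pi}\,\frac{\Psi(t)}{v^{3/2}(1-v)^2},\qquad\Psi(t)=\mathbb Ee^{-6t^3\mathcal A^2},\qquad t=\frac v{1-v}.\tag{22}$$

We use the Darling–Louchard formula [17],

$$\mathbb Ee^{-\lambda\mathcal A}=\sqrt{2\pi}\,\lambda\sum_ke^{-2^{-1/3}a_k\lambda^{2/3}},$$

which extends analytically to $|\arg\lambda|<3\pi/4$. Insert it into

$$\Psi(t)=\int_{\mathbb R}p_{12t^3}(q)\;\mathbb Ee^{-iq\mathcal A}\,dq .$$

Since $a_k\asymp k^{2/3}$, the sum of the absolute values of the terms is bounded in $q$. We may therefore integrate term by term. The substitution $iq=(2tw)^{3/2}$ maps the real line to the Airy contour $\arg w=\pm\pi/3$, and gives

$$\Psi(t)=\frac{\sqrt{12t^3}}{i}\sum_k\int w^2e^{w^3/3-\kappa_ktw}\,dw=4\sqrt3\,\pi\,t^{3/2}\sum_k\kappa_kt\,\mathrm{Ai}(\kappa_kt).$$

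The last step uses $\mathrm{Ai}''(y)=y\,\mathrm{Ai}(y)$. Substitution in Eq. (22) completes Eq. (4).

*Persistence.* A free Brownian motion $W$ is positive at $\delta,\dots,N\delta$ with probability $\binom{2N}{N}4^{-N}\sim\sqrt{\delta/\pi u}$, by the Sparre Andersen theorem. Conditioned on this event, it converges on $[0,u]$ to the Brownian meander [18]. The bridges between sampling points are independent of the event and uniformly small.

Pinning $W(1)=0$ inserts the bounded continuous weight $p_{1-u}(W(u))/p_1(0)$. The meander endpoint has density $(y/u)e^{-y^2/2u}$, so the mean weight tends to $\sqrt{1-u}$. This proves the formula for $P_{SS}$.

Imposing $h(0)=b$ as well inserts a different weight. It is the conditional density of $(W(1),\int_0^1W)$ at $(0,-b)$, given the path on $[0,u]$, divided by $p_1(0)\,p_{1/12}(b)$. This weight is also bounded and continuous.

A meander continued as a Brownian motion until its first zero is an excursion whose length has density $\frac12\sqrt u\,v^{-3/2}$ on $(u,\infty)$ [16]. Applying the strong Markov property at that zero, we find the mean weight

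$$\frac{\sqrt{2\pi u}}{2\,p_{1/12}(b)}\int_u^1\nu(v,b)\,dv .$$

This identity between densities holds at every $b$. Indeed, both sides are continuous, because $\mathcal A$ has a bounded density [17]. Multiplying by $\sqrt{\delta/\pi u}$ and adding the two signs gives Eq. (5). ∎

By stationarity, $S''(v)=\nu(v,0)$ is the mean density of zero-free intervals of length $v$. Equation (22) gives $1-S(u)\sim(4\sqrt3/\pi)\sqrt u$ as $u\to0$. As $u\to1$, the term $k=1$ dominates in Eq. (4), and Laplace's method gives

$$S(u)\sim\frac{12}{\kappa_1^2}\sqrt{1-u}\;\mathrm{Ai}\Big(\frac{\kappa_1u}{1-u}\Big),\qquad-\ln S(u)\sim\frac43\Big(\frac{a_1}{1-u}\Big)^{3/2}.$$

The solution also tests the error term of Theorem 1. Put $\tau=u/(1-u)$ and $b=0$. Since $\Psi(t)=1+O(t^3)$, Eqs. (5) and (22) give

$$\lim_{\delta\to0}\frac{P_{FIC}}{P_{SS}}=\frac{\sqrt\tau}2\int_\tau^\infty\Big(1+\frac1t\Big)^{3/2}\Psi(t)\,dt=1+c_1\sqrt\tau-\frac32\tau+O(\tau^2)$$

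for some constant $c_1$. Theorem 1 forces $c_1=0$. The ratio is therefore $1-\frac32u+O(u^2)$, so the order $(x/L)^{2\alpha}$ in Eq. (2) is attained at $\alpha=1/2$.

### D. Survival with colored noise: proof of Theorem 4

Let $u\le1/2$. The test function $\phi_0$ of Sec. IV A shows that, given $X$ on $[0,u]$, the height $h(0)$ has a uniformly bounded density. A zero requires $-h(0)$ to lie in the range of $X$, so $1-S(u)\le Cu^\alpha$. Conversely,

$$1-S(u)\ge\mathbb P(h(0)h(u)<0)=\frac1\pi\arccos\Big(1-\frac{V(u)}{2v_0}\Big)\ge cu^\alpha .$$

For the other end, we need two small-ball estimates as $\varrho\to0$:

$$\mathbb P(\|h\|_\infty<\varrho)\ge e^{-C\varrho^{-1/\alpha}},\qquad\mathbb P(\|h\|_1\le\varrho)\le e^{-c\varrho^{-1/\alpha}}.\tag{23}$$

The first is Talagrand's entropy bound [12], together with $\int h=0$. That bound gives probability at least $e^{-C\varrho^{-1/\alpha}}$ to an oscillation below $\varrho$ when the covering numbers in the canonical metric are $O(\varrho^{-1/\alpha})$.

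For the second, fix a nonzero smooth $\phi$ of mean zero supported in $(0,1)$. Put $Z_j=M\int h(y)\,\phi(My-j)\,dy$ for $0\le j<M$. For any $f=\sum_jc_j\phi(My-j)$, Cauchy–Schwarz and Eq. (8) give

$$\mathrm{Var}\int hf\ge\frac{\|f\|_2^4}{\mathrm{Var}\,\zeta_f}\ge cM^{-1-2\alpha}\|f\|_2^2 .$$

Thus $\mathrm{Cov}\,Z\ge cM^{-2\alpha}I$, and the density of $Z$ is at most $(CM^\alpha)^M$. The event $\|h\|_1\le\varrho$ forces $\sum|Z_j|\le CM\varrho$, a region of volume at most $(C\varrho)^M$. Choosing $M$ to be a small multiple of $\varrho^{-1/\alpha}$ proves Eq. (23).

Now let $\epsilon=1-u$ be small, and choose $\varrho$ so that

$$\varrho^{-1/\alpha}=\varrho^2\epsilon^{-2-2\alpha}=\epsilon^{-(2+2\alpha)/(1+2\alpha)}.$$

Suppose $h>0$ on $[0,u]$. Since $\int h=0$, the profile has a zero in $[u,1]$, and $\|h\|_1\le2\epsilon\,\mathrm{osc}_{[u,1]}h$. The expected oscillation is $O(\epsilon^\alpha)$, which is much smaller than $\varrho/\epsilon$. Equation (23) and Borell's inequality give

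$$\tfrac12S(u)\le\mathbb P(\|h\|_1\le\varrho)+\mathbb P\big(\mathrm{osc}_{[u,1]}h>\varrho/2\epsilon\big)\le2e^{-c\varrho^{-1/\alpha}}.$$

For the lower bound, let $f$ be the constant $\varrho$ minus a bump of area $\varrho$ supported in $[u,1]$. Then $\int f=0$ and $\mathrm{Var}\,\zeta_f\le C\varrho^2\epsilon^{-2-2\alpha}$. Equation (6), symmetry and Jensen's inequality give

$$S(u)\ge\mathbb P(\|h-f\|_\infty<\varrho)\ge e^{-\mathrm{Var}\,\zeta_f/2}\;\mathbb P(\|h\|_\infty<\varrho)\ge e^{-C\varrho^{-1/\alpha}}.$$

The remaining values of $u\ge1/2$ follow from the monotonicity of $S$. ∎

## V. SUMMARY AND CONCLUDING REMARKS

For Gaussian interfaces with $0<\alpha<1$, selecting the starting point by its height, or by finitely many neighboring increments, does not change the spatial persistence exponent. The colored-noise EW equation therefore has $\theta_{FIC}=\theta_{SS}=d/2-\rho$. Equation (2) gives the small-argument behavior of the scaling functions proposed in Ref. [3]. For white noise, Eqs. (4) and (5) give the survival and persistence scaling functions exactly in the limit of fine sampling.

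For general noninteger $\alpha$, the FIC exponent is that of repeatedly integrated fBM. It agrees with the Majumdar–Bray value exactly when $n$ is an integer, as for the one-dimensional EW and Mullins–Herring equations with white noise. In every other case it is strictly smaller.

Our proofs concern continuum steady states observed at spacing $\delta x$, and do not address universality for lattice growth models. Two natural problems remain: the explicit value of $\vartheta(\alpha)$ for general $\alpha>1$, and an extension of the uniform finite-size estimates to that range.
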